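\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A large deviations analysis of the equal occupancy diagnostic for parallel tempering and infinite swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In parallel tempering and infinite swapping, each assignment of particles to temperatures is used equally often in the long run, and unequal use is taken as a sign that a simulation has not converged. Doll, Dupuis and Nyquist justified this diagnostic for infinite swapping on a finite state space. We justify it for every swap rate, finite or infinite, any number of temperatures, and general ergodic reversible dynamics on a Polish space. For infinite swapping, the sampling error implied by an occupancy defect $a$ is bounded below in terms of $a$, the number of temperatures and the relative entropies between them, uniformly over all state spaces and dynamics. Under a spectral gap the error has exact order $a^2$, and it dominates the ordinary Monte Carlo error of a run of length $T$ precisely when $a\gg T^{-1/4}$. An example shows that the error need not be visible in the low temperature marginal.
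\end{abstract}

\section{Introduction}

Dupuis, Liu, Plattner and Doll \cite{DLPD} used large deviation rates to compare parallel tempering (PT) schemes \cite{Gey} with different swap rates, and were led to the limit known as infinite swapping (INS). In all of these schemes the empirical measure $\rho_T$ of the particle-temperature associations converges to the uniform distribution. This equal occupancy property was identified in \cite{DPFLD}, and is used there and in \cite{DD} to monitor simulations. Its value as a diagnostic depends on whether a run in which $\rho_T$ is far from uniform is also one in which the approximation $\eta_T$ is far from the target product measure $\mu$.

Doll, Dupuis and Nyquist \cite[Proposition 5.1]{DDN} proved a theorem of this kind. For each $a>0$ there is $\epsilon>0$ such that, given that $\rho_T$ is at distance at least $a$ from uniform, the probability that $\eta_T$ is within $\epsilon$ of $\mu$ tends to zero. Their theorem concerns INS with reversible dynamics on a finite state space. It is proved for two temperatures, with an outline for more, and it gives no information on $\epsilon$. We know of no later improvement. The recent paper \cite{DM} compares the processes with and without particle labels on general spaces, but addresses other questions, such as decay rates and fast swapping limits.

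We prove three theorems. The first, Theorem \ref{thm:main}, establishes the diagnostic for PT as well as INS, with any number $K$ of temperatures and any connected swap graph. The state space is any Polish space, and the ensemble need not be indexed by temperature. The dynamics are reversible and ergodic. No compactness, Lyapunov function or spectral gap is needed.

The second, Theorem \ref{thm:uniform}, addresses the concern that $\epsilon$ might degenerate for the large and metastable systems for which the diagnostic is intended. For INS we show that $\epsilon$ depends only on $a$, $K$ and a bound on the relative entropies between the marginals $\mu_k$ of $\mu$. On finite spaces we also give an explicit value. In the two temperature setting of \cite{DDN}, with distances measured in total variation, it is
\[
\epsilon=\frac{a^2}{9}\sum_{x}\mu_1(x)\mu_2(x)
\]
for all dynamics, and $1/9$ cannot be replaced by a number greater than $2$.

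The third, Theorem \ref{thm:size}, identifies the error when there is a spectral gap. A small defect $a$ produces a bias $a^2q+O(a^3)$, where the signed measure $q$ is never zero, and leaves the Gaussian fluctuations unchanged. Hence $a^2$ is the optimal order of $\epsilon$. Moreover, a defect affects $\eta_T$ at the Monte Carlo scale only once it reaches order $T^{-1/4}$, although it is statistically significant as soon as $a\gg T^{-1/2}$.

We take from \cite{DDN} the idea of examining states at which all temperature assignments have equal weight. There it is applied to a Bellman equation on the diagonal. In our setting the diagonal may be a null set and that equation may have no solution, so we use an inequality for Dirichlet forms. Finite swap rates are treated by comparison with the walk on permutations that accepts every swap. The large deviation bounds we need are standard \cite{DS,Wu}, as are the description of conditioned processes by principal eigenfunctions \cite{CT} and the spectral method for limit theorems \cite{Nag}.

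Two questions are left open. We do not know whether the uniform $\epsilon$ of Theorem \ref{thm:uniform}(a) can be taken proportional to $a^2$. We also do not know whether reversibility, which is assumed in \cite{DDN} as well, can be dropped.

Section \ref{sec:model} defines the schemes. Section \ref{sec:LD} reduces conditional probabilities to a variational problem, which is studied in Section \ref{sec:eig}. The first two theorems are proved in Section \ref{sec:diag}. Section \ref{sec:further} contains the third, together with examples that show the limits of the diagnostic.

\section{Swapping for reversible Markov processes}\label{sec:model}

Let $\mu_1,\dots,\mu_K$, $K\ge2$, be probability measures on a Polish space $\cS$. The main example is a family of Gibbs measures with densities proportional to $e^{-\beta_kV}$, and we call the index $k$ a temperature. Put
\[
\mu\doteq\mu_1\times\dots\times\mu_K,\qquad \pi\doteq\frac1K\sum_k\mu_k,\qquad p_k\doteq\frac{d\mu_k}{d\pi}\le K,\qquad p(x)\doteq\prod_kp_k(x_k).
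\]
We write $\gamma(f)=\int f\,d\gamma$. For a signed measure $\xi$ of total mass zero, $\|\xi\|\doteq\sup_A\xi(A)$.

For each $k$ we are given a conservative, $\mu_k$-reversible Markov process in continuous time, with Dirichlet form $\cE_k$. Forms are set equal to $+\infty$ off their domains. Recall that the form of a stationary reversible process $X$ is
\begin{equation}\label{eq:form}
f\mapsto\lim_{t\downarrow0}\frac1{2t}E\big[(f(X_t)-f(X_0))^2\big].
\end{equation}
In particular, the energy of a $1$-Lipschitz function of $(f_1,\dots,f_d)$ is at most the sum of the energies of the $f_i$. The $K$ processes run independently have the form
\[
\cE^0(f)\doteq\sum_k\int\cE_k^{(k)}(f)\prod_{j\ne k}\mu_j(dx_j),
\]
where a superscript $(i)$ indicates action on the $i$th variable.

\subsection{Finite and infinite swap rates}

Let $\Sigma_K$ be the group of permutations, $n\doteq K!$, and $w^*$ the uniform distribution on $\Sigma_K$. Write $x^\sigma\doteq(x_{\sigma(1)},\dots,x_{\sigma(K)})$. A state is a pair $(x,\sigma)\in\Omega\doteq\cS^K\times\Sigma_K$, meaning that temperature $k$ is held by particle $\sigma(k)$, which is located at $x_k$. Thus $x=y^\sigma$, where $y$ lists the locations by particle. Let $m\doteq\mu\times w^*$.

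A permutation $\tau$ acts on $\Omega$ in two commuting ways. The \emph{swap} $(x,\sigma)\mapsto(x^\tau,\sigma\tau)$ fixes $y$, and the \emph{relabeling} $(x,\sigma)\mapsto(x,\tau\sigma)$ fixes $x$. We write $f^\tau$ for the composition of $f$ with the swap.

Fix a set $\cT$ of transpositions that generates $\Sigma_K$, and rates $r_\tau\in(0,\infty]$ for $\tau\in\cT$. The swap $\tau$ is attempted at rate $r_\tau$ and accepted with probability $b_\tau(x)\doteq1\wedge(p(x^\tau)/p(x))$. The following is assumed throughout.

\begin{condition}\label{cond}
The $\mu_k$ are pairwise distinct and mutually absolutely continuous, so that we may take $p_k>0$. Each $\cE_k$ vanishes only on constants. If some rate is infinite, the functions with $\sum_k\cE_k(f)<\infty$ are dense in $L^2(\pi)$.
\end{condition}

The last requirement serves to define the infinite swapping limit. It holds for jump processes with bounded rates and for Langevin diffusions with smooth potentials.

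Let $H$ be the subgroup generated by the $\tau$ with $r_\tau=\infty$, and let $\cH$ consist of the $f\in L^2(m)$ with $f^\tau=f$ for all $\tau\in H$. The conditional expectation onto $\cH$ is
\[
\Pi f\doteq\sum_{\tau\in H}p^\tau f^\tau\Big/\sum_{\tau\in H}p^\tau .
\]
For $f\in\cH$ define
\begin{equation}\label{eq:E}
\cE(f)\doteq\frac1n\sum_\sigma\cE^0(f(\cdot,\sigma))+m(\Gamma f),\qquad
\Gamma f\doteq\frac12\sum_{\tau:\,r_\tau<\infty}r_\tau b_\tau(f^\tau-f)^2 .
\end{equation}
This form is closed and Markovian. It is densely defined, because when some rate is infinite its domain contains the products $v(\sigma H)\prod_if_i(y_i)$ with $f_i$ bounded and $\sum_k\cE_k(f_i)<\infty$. Let $L$ be its generator.

The swapping scheme is a jointly measurable Markov process $Z$ on $\Omega/H$ with semigroup $e^{tL}$, whose initial law has a density in $\cH$. On a finite space this allows any initial state. If all rates are finite, $Z$ is PT with the particle labels recorded. If all are infinite, $\Omega/H$ is identified with $\cS^K$ through $y$, and $Z$ is the INS process of \cite{DLPD,DDN}. Its invariant law $\bar\mu$ is the symmetrization of $\mu$.

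If $\cE(f)=0$, then $f$ depends only on $\sigma$ and is invariant under $\cT$, so it is constant. Hence $Z$ is ergodic. Both $L$ and $\Pi$ commute with relabelings, and so preserve the functions of $x$ alone. The resolvent $R_\alpha\doteq(1-\alpha L)^{-1}$ is a Markov operator, and
\[
LR_\alpha f=(R_\alpha f-f)/\alpha,\qquad \cE(R_\alpha f)\le\cE(f),\qquad \|R_\alpha f-f\|_2^2\le\alpha\,\cE(f).
\]
It maps bounded functions into the class $\cB$ of $u$ in the domain of $L$ for which $u$ and $Lu$ are bounded.

\subsection{Particle-temperature associations}

Define a random probability measure on $\Omega$ by
\[
\nu_T(f)\doteq\frac1T\int_0^T\Pi f(Z_t)\,dt .
\]
Its first marginal $\eta_T$ is the numerical approximation to $\mu$, which for INS is the weighted empirical measure. Its second marginal $\rho_T$ is the empirical measure of the particle-temperature associations.

A \emph{score} is a function $\ell$ on $\Sigma_K$ with $w^*(\ell)=0$ and $\max\ell-\min\ell\le1$. For example, if $\ell(\sigma)=1_{\{\sigma(k)=i\}}-1/K$, then $\rho_T(\ell)$ is the excess fraction of time that particle $i$ spends at temperature $k$. We fix a score and put
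\[
h\doteq\Pi\ell,\qquad a^*\doteq\operatorname*{ess\,sup}h,\qquad A_T(a)\doteq\{\rho_T(\ell)>a\}.
\]
Note that $|h|\le1$ and $\sum_\sigma h(x,\sigma)=0$. The event $A_T(a)$ is null when $a\ge a^*$, so we always assume $0<a<a^*$.

\section{Large deviation properties}\label{sec:LD}

For bounded $f$ on $\Omega$ let
\[
\Lambda(f)\doteq\sup\{m(f\phi^2)-\cE(\phi):\ \phi\in\cH,\ m(\phi^2)=1\}.
\]
One may restrict to $\phi\ge0$. By the Feynman--Kac formula and the spectral theorem (see \cite{Wu}),
\begin{equation}\label{eq:FK}
E\big[e^{T\nu_T(f)}\big]\le C_0e^{T\Lambda(f)},
\end{equation}
where $C_0$ is the $L^2$ norm of the initial density.

Let $\Phi_a$ be the set of $\phi\ge0$ of finite energy with $m(\phi^2)=1$ and $m(\ell\phi^2)>a$. It is nonempty because $\cE$ is densely defined. Put
\[
I_f(a)\doteq\inf_{\phi\in\Phi_a}\{\cE(\phi)+m(f\phi^2)\},\qquad I\doteq I_0,\qquad
\Phi_{a,\delta}\doteq\{\phi\in\Phi_a:\cE(\phi)\le I(a)+\delta\}.
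\]
By \eqref{eq:form}, $\cE(\phi)$ is a convex function of $\phi^2$ for $\phi\geq0$. The next lemma is classical (see \cite{DS}). We include the proof to show that it needs no compactness.

\begin{lemma}\label{lem:LD}
(a) $\liminf_{T\to\infty}T^{-1}\log P(A_T(a))\ge-I(a)$.

(b) For each bounded $f$ there is $s\ge0$ with $\Lambda(s\ell-f)\le sa-I_f(a)$.
\end{lemma}

\begin{proof}
(a) We prove the bound $-\cE(\phi)$ for each $\phi\in\Phi_a$. The functions $R_\alpha((\phi\vee\alpha)\wedge\alpha^{-1})$ converge to $\phi$ in $L^2$ as $\alpha\downarrow0$ and have no greater energy. After normalizing them, we may therefore assume that $\phi\in\cB$ is bounded away from zero.

Let $W\doteq-L\phi/\phi$, and change measure by the martingale $e^{T\nu_T(W)}\phi(Z_T)/\phi(Z_0)$. The new process has semigroup $\phi^{-1}e^{t(L+W)}\phi$. This is symmetric for $\phi^2m$, and it is ergodic because it dominates a positive multiple of $e^{tL}$. Under the new law, therefore, $\nu_T(\ell)\to m(\ell\phi^2)>a$ and $\nu_T(W)\to\cE(\phi)$ in probability. Undoing the change of measure on $A_T(a)\cap\{\nu_T(W)\le\cE(\phi)+\delta\}$ and letting $\delta\downarrow0$ gives the bound.

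(b) The function $I_f$ is finite, nondecreasing and convex on $(-\infty,a^*)$. Let $s$ be a subgradient at $a$. For normalized $\phi\ge0$ and every $a'<m(\ell\phi^2)$,
\[
\cE(\phi)+m(f\phi^2)\ge I_f(a')\ge I_f(a)+s(a'-a).
\]
Now let $a'\uparrow m(\ell\phi^2)$.
\end{proof}

Call $s\ge0$ a \emph{multiplier} if $\Lambda(s\ell)\le sa-I(a)$. One exists by part (b). The form
\[
Q_s(f)\doteq\cE(f)+m\big((\Lambda(s\ell)-s\ell)f^2\big)
\]
is nonnegative, and if $s$ is a multiplier then
\begin{equation}\label{eq:Qsmall}
Q_s(\phi)\le\delta\qquad\text{for all }\phi\in\Phi_{a,\delta}.
\end{equation}
Let $\gamma_\phi$ be the first marginal of $\phi^2m$, and define
\[
\epsilon^*(a)\doteq\lim_{\delta\downarrow0}\ \inf_{\phi\in\Phi_{a,\delta}}\|\gamma_\phi-\mu\| .
\]

\begin{lemma}\label{lem:cond}
(a) Let $\psi:\cS^K\to[0,1]$ be measurable, and suppose that for some $\delta>0$ we have $\gamma_\phi(\psi)\ge c'$ for all $\phi\in\Phi_{a,\delta}$. Then $P(\eta_T(\psi)\le c\mid A_T(a))$ decays exponentially for each $c<c'$.

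(b) If $0<\epsilon'<\epsilon^*(a)$, there is such a $\psi$ with $c'=\mu(\psi)+\epsilon'$.

(c) Suppose that for some $s>0$, $\Lambda(s\ell)$ is a simple isolated eigenvalue of $L+sh$, whose normalized eigenfunction $\phi_s\ge0$ satisfies $m(\ell\phi_s^2)=a$. Put $\gamma^a\doteq\gamma_{\phi_s}$. Then $\epsilon^*(a)=\|\gamma^a-\mu\|$, and conditionally on $A_T(a)$, $\eta_T(f)\to\gamma^a(f)$ in probability for every bounded $f$.
\end{lemma}

\begin{proof}
(a) Since $c'\le1$, considering $\Phi_{a,\delta}$ and its complement separately gives $I_{\delta\psi}(a)\ge I(a)+\delta c'$. Take $s$ from Lemma \ref{lem:LD}(b) with $f=\delta\psi$. By \eqref{eq:FK} and Chebyshev's inequality, for $a'\le a$,
\begin{equation}\label{eq:upper}
P(\rho_T(\ell)\ge a',\ \eta_T(\psi)\le c)\le C_0\exp\{-T[I(a)+\delta(c'-c)-s(a-a')]\}.
\end{equation}
Take $a'=a$ and use Lemma \ref{lem:LD}(a).

(b) For small $\delta$, the convex set $\{d\gamma_\phi/d\mu-1:\phi\in\Phi_{a,\delta}\}$ is at distance at least $2\epsilon'$ from zero in $L^1(\mu)$. The Hahn--Banach theorem gives $\psi_0$ with $|\psi_0|\le1$ and $(\gamma_\phi-\mu)(\psi_0)\ge2\epsilon'$ for all these $\phi$. Take $\psi=(1+\psi_0)/2$.

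(c) We have $s'a-\Lambda(s'\ell)\le\cE(\phi_s)$ for all $s'$, with equality at $s'=s$. Hence $s$ is a multiplier. Zero is a simple isolated eigenvalue of $Q_s$, so \eqref{eq:Qsmall} and positivity give $\|\phi-\phi_s\|_2^2=O(\delta)$ on $\Phi_{a,\delta}$. This identifies $\epsilon^*(a)$. For the convergence, apply (a) to $\psi$ and $1-\psi$.
\end{proof}

If $\cS$ is finite, part (c) applies to every $a\in(0,a^*)$. Indeed, by the Perron--Frobenius theorem $s\mapsto\Lambda(s\ell)$ is analytic and convex, and its derivative $m(\ell\phi_s^2)$ increases strictly from $0$ to $a^*$ on $[0,\infty)$.

\section{An eigenvalue problem arising from swapping}\label{sec:eig}

We must show that functions with $Q_s(\phi)$ small have $\gamma_\phi$ away from $\mu$. The first tool compares $\phi$ with $u\phi$, where $u$ removes mass from a chosen region. Write $\overline u\doteq\max_{\tau\in\Sigma_K}u^\tau$ and $\underline u\doteq\min_{\tau\in\Sigma_K}u^\tau$.

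\begin{lemma}\label{lem:product}
Let $u\in\cB$ and $\cE(f)<\infty$. If $0\le u\le1$, then
\begin{equation}\label{eq:key}
Q_s(f)\ge m(f^2uLu)+m\big((1-u^2)(\Lambda(s\ell)-s\ell)f^2\big)+m\big((1-\overline u^2)\Gamma f\big).
\end{equation}
If instead $\inf u>0$, then $\cE(f)\ge-m(f^2Lu/u)$.
\end{lemma}

\begin{proof}
By truncation we may assume that $f$ is bounded. Apply the identity
\[
(uf-u'f')^2-(u-u')(uf^2-u'f'^2)=uu'(f-f')^2
\]
to each part of \eqref{eq:E}, using \eqref{eq:form} for $\cE^0$. Since $\cE(u,uf^2)=-m(f^2uLu)$, for $0\le u\le1$ we obtain
\[
0\le\cE(uf)+m(f^2uLu)\le\cE(f)-m\big((1-\overline u^2)\Gamma f\big).
\]
The upper bound and $Q_s(uf)\ge0$ give \eqref{eq:key}. The lower bound is unaffected by scaling $u$, and with $f/u$ in place of $f$ it gives the second claim.
\end{proof}

The region we use is the one where all assignments have nearly equal weight. It is described by the symmetric function
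\[
\Delta(x)\doteq1\wedge\max_{\sigma,\sigma'}\log\frac{p(x^\sigma)}{p(x^{\sigma'})}.
\]
By Lemma \ref{lem:ball} in the appendix, $\mu(\Delta\le\delta)>0$ for every $\delta>0$. Where $\Delta$ is small, almost all swaps are accepted. Accordingly, for functions $v$ on $\Sigma_K$ with $v^\tau=v$ for $\tau\in H$, define
\[
\cE_\circ(v)\doteq\frac12\sum_{\tau:\,r_\tau<\infty}r_\tau\,w^*\big((v^\tau-v)^2\big),\qquad
\Lambda_\circ(s)\doteq\max_{w^*(v^2)=1}\{s\,w^*(\ell v^2)-\cE_\circ(v)\}\ge0 .
\]
Such a $v$ is also an element of $\cH$, and $\cE(v)$ is given by the same formula with $r_\tau\mu(b_\tau)$ in place of $r_\tau$. Since the $\mu_k$ are distinct, $\mu(b_\tau)=\pi^K(p\wedge p^\tau)<1$. Therefore
\begin{equation}\label{eq:strict}
\cE(v)<\cE_\circ(v)\qquad\text{unless $v$ is constant.}
\end{equation}

Now let $f\in\cH$, fix $y$ with $\Delta=\Delta(y)<1$, and put $v(\sigma)\doteq f(y^\sigma,\sigma)$. Given $y$, the law of $\sigma$ under $m$ is proportional to $p(y^\sigma)$, so it is within a factor $e^{\Delta}$ of $w^*$. Also $e^{-\Delta}\le b_\tau\le1$. Hence, for $j=1,2$ and functions $\lambda$ on $\Sigma_K$ with $|\lambda|\le1$,
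\begin{equation}\label{eq:frozen}
|m(\lambda f^j\mid y)-w^*(\lambda v^j)|\le C\Delta\max|v|^j,\qquad
|m(\Gamma f\mid y)-\cE_\circ(v)|\le C\Delta\max v^2,
\end{equation}
where $C$ depends only on $K$ and the finite rates.

\begin{lemma}\label{lem:frozen}
Let $s>0$. Then $\Lambda(s\ell)>\Lambda_\circ(s)$, and there is $C_s<\infty$ such that for all $f\in\cH$,
\[
m(s\ell f^2-\Gamma f\mid y)\le(\Lambda_\circ(s)+C_s\Delta)\,m(f^2\mid y).
\]
\end{lemma}

\begin{proof}
Let $v$ attain $\Lambda_\circ(s)$. If $v$ is not constant, use it as a test function for $\Lambda(s\ell)$ and apply \eqref{eq:strict}. If $v$ is constant, then $\Lambda_\circ(s)=0$. Since $h\ne0$, there is $f$ of finite energy with $m(hf)>0$, and the test function $1+tf$ with $t>0$ small shows that $\Lambda(s\ell)>0$.

Where $\Delta<1$, the second claim follows from \eqref{eq:frozen} and $\max v^2\le en\,m(f^2\mid y)$. Where $\Delta=1$, it holds as soon as $C_s\ge s$.
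\end{proof}

\section{The diagnostic for general schemes}\label{sec:diag}

For every bounded $\psi$, $\eta_T(\psi)\to\mu(\psi)$ in probability. Our first main result says that this fails once we condition on a defect in $\rho_T$.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, with any rates $r_\tau\in(0,\infty]$. For every score $\ell$ and every $a\in(0,a^*)$ there are a measurable $\psi:\cS^K\to[0,1]$ and $\epsilon,c>0$ such that, for all large $T$,
\begin{equation}\label{eq:main}
P\big(\eta_T(\psi)\le\mu(\psi)+\epsilon\ \big|\ \rho_T(\ell)>a\big)\le e^{-cT}.
\end{equation}
If the $p_k$ are continuous and the semigroup of $Z$ preserves bounded continuous functions, then $\psi$ can be taken continuous.
\end{theorem}

For INS the threshold $\epsilon$ can be chosen with no knowledge of the dynamics. Let $\cD\doteq\{x:x_1=\dots=x_K\}$.

\begin{theorem}\label{thm:uniform}
Assume Condition \ref{cond} and that all rates are infinite.

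(a) For all $K$, $M<\infty$ and $a>0$ there is $\epsilon(K,M,a)>0$ with the following property. Whenever $a<a^*$ and
\[
\int\log\frac{d\mu_j}{d\mu_k}\,d\mu_j\le M\qquad\text{for all }j,k,
\]
the bound \eqref{eq:main} holds with $\epsilon=\epsilon(K,M,a)$, for some measurable $\psi:\cS^K\to[0,1]$ and some $c>0$.

(b) If $\cS$ is finite, one can take $\epsilon=a^2\mu(\cD)/(K!+1)^2$.
\end{theorem}

For Gibbs measures with $\beta_1>\dots>\beta_K$ one can take $M=(\beta_1-\beta_K)(\mu_K(V)-\mu_1(V))$. The function $\psi$ and the rate $c$ do depend on the dynamics.

\begin{remark}
The event $\{\|\rho_T-w^*\|>a\}$ is the union of the events $A_T(a)$ for the scores $1_B-w^*(B)$, $B\subset\Sigma_K$. Discard those with $a\ge a^*$, which are null, and suppose that some remain. Since $P(E\mid\bigcup_BA_B)\le\sum_BP(E\mid A_B)$, the probability
\[
P\big(\eta_T(\psi_B)\le\mu(\psi_B)+\epsilon\text{ for all }B\ \big|\ \|\rho_T-w^*\|>a\big)
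\]
decays exponentially. The condition on $\eta_T$ defines a weak neighborhood of $\mu$ if the $\psi_B$ are continuous, and it is implied by $\|\eta_T-\mu\|\le\epsilon$. This is the form of the statement in \cite{DDN}.

By \eqref{eq:upper}, the conditioning event in \eqref{eq:main} can be enlarged to $\{\rho_T(\ell)\ge a'\}$ for some $a'<a$. So strict inequalities may be replaced by weak ones. Theorem \ref{thm:main} also extends to the event $\{\rho_T\notin N\}$ for any sufficiently small closed convex neighborhood $N$ of $w^*$. To see this, let $\cW$ be the closed convex hull of the essential range of $(\Pi1_{\{\sigma\}})_\sigma$. It contains $\rho_T$ almost surely, and its relative interior contains $N\cap\cW$ when $N$ is small. The supporting hyperplanes of $N\cap\cW$ in its affine hull then have the form $w(\ell)=a$ with $0<a<a^*$. By compactness, finitely many of the corresponding sets $\{w(\ell)>a'\}$ cover the closure of $\cW\setminus N$.
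\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be a multiplier. By Lemma \ref{lem:cond}(a), it suffices to find $\psi$ and $\delta$ such that the infimum of $\gamma_\phi(\psi)$ over $\Phi_{a,\delta}$ exceeds $\mu(\psi)$.

\emph{The case $s>0$.} Let $\kappa\doteq\Lambda(s\ell)-\Lambda_\circ(s)>0$, and let $u\in\cB$ be a function of $x$ with values in $[0,1]$. In \eqref{eq:key} write $1-u^2=(1-\overline u^2)+(\overline u^2-u^2)$. The first summand is a nonnegative function of $y$, so Lemma \ref{lem:frozen} applies to the terms it multiplies. For the second we use $\Lambda(s\ell)-s\ell\ge-s$. This gives
\begin{equation}\label{eq:F}
Q_s(\phi)\ge\gamma_\phi(F),\qquad F\doteq uLu+(1-\overline u^2)(\kappa-C_s\Delta)-s(\overline u^2-u^2).
\end{equation}
Here $F$ is a bounded function of $x$ alone. We choose $u$ so that $\mu(F)>0$.

Fix $\delta_0\in(0,1)$ with $C_s\delta_0<\kappa$, and put $\chi_0\doteq(1-\Delta/\delta_0)^+$, $\chi\doteq R_\alpha\chi_0$ and $u\doteq1-t\chi$. Since $\mu(uLu)=-t^2\cE(\chi)$,
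\[
\mu(F)=2t\big[\mu(\underline\chi(\kappa-C_s\Delta))-s\,\mu(\chi-\underline\chi)\big]+O(t^2).
\]
As $\alpha\downarrow0$, $\chi\to\chi_0$ in measure. Permutations preserve $\chi_0$ and the null sets of $\mu$, so also $\underline\chi\to\chi_0$ in measure. The bracket therefore tends to $\mu(\chi_0(\kappa-C_s\Delta))>0$. Choosing first $\alpha$ and then $t$ small gives $\mu(F)>0$.

By \eqref{eq:Qsmall} and \eqref{eq:F}, $\gamma_\phi(F)\le\delta$ on $\Phi_{a,\delta}$. Take $\delta=\mu(F)/2$, and let $\psi$ be a decreasing affine function of $F$ with values in $[0,1]$.

\emph{The case $s=0$.} Now $I(a)=0$. Let $f\doteq R_\alpha h$, so that $h=f-\alpha Lf$. By ergodicity we can fix $\alpha$ so large that $n\|f\|_1\le a/8$. The function $\psi(x)\doteq\max_\sigma f(x,\sigma)^+$ takes values in $[0,1]$, and $\mu(\psi)\le a/8$.

The last claim of Lemma \ref{lem:product}, with $u=1+tf$ and $t>0$ small, gives $-m(\phi^2Lf)\le\cE(\phi)/t+O(t)$ uniformly over normalized $\phi$. On $\Phi_{a,\delta}$ this is $O(\sqrt\delta)$ if $t=\sqrt\delta$. So for small $\delta$,
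\[
\gamma_\phi(\psi)\ge m(f\phi^2)=m(h\phi^2)+\alpha\,m(\phi^2Lf)\ge7a/8\ge\mu(\psi)+3a/4 .
\]
In particular, $\epsilon^*(a)\ge3a/4$ in this case.

Under the continuity hypotheses, $h$, $\Delta$ and $\chi_0$ are continuous, and so are $f$, $\chi$ and $L\chi=(\chi-\chi_0)/\alpha$. Hence $\psi$ is continuous in both cases.
\end{proof}

For the proof of Theorem \ref{thm:uniform} we identify $\cH$ with $L^2(\bar\mu)$ through $y$. Relabelings become permutations of the coordinates, and we write $\Sym$ for the average over them. Then $\Sym h=0$, and $\gamma_\phi$ has density $\theta\doteq\Sym(\phi^2)$ with respect to $\mu$. The measures $\mu$ and $\bar\mu$ agree on symmetric functions. Since $\sum_\sigma(c_\sigma-n)^+\le(\sum_\sigma c_\sigma-n)^+$ for $c_\sigma\ge0$,
\begin{equation}\label{eq:trunc}
\bar\mu\big((\phi^2-n)^+\big)\le\bar\mu\big((\theta-1)^+\big)=\tfrac12\bar\mu(|\theta-1|)=\|\gamma_\phi-\mu\| .
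\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(a)]
The function $\chi_0$ used above may have arbitrarily large energy. We replace it by one built from smoothed densities.

By Lemma \ref{lem:cond} it suffices to rule out a sequence of models and scores with the same $K$, $M$, $a$ and with $\epsilon^*(a)\to0$. Suppose there is one. We suppress its index, and unlabeled limits are taken along it. Call a sequence of functions $f$ \emph{tame} if $\|f\|_\infty+\cE(f)$ stays bounded. Products of tame sequences are tame.

\emph{Step 1: a consequence of near optimality.} By the case $s=0$ above, the multipliers are eventually positive. Dividing all the $\cE_k$ by $s$ does not change $\epsilon^*(a)$, so we may assume $s=1$. Choose $\phi\in\Phi_a$ with $Q_1(\phi)\to0$ and $\|\gamma_\phi-\mu\|\to0$. Then $\cE(\phi)\le1+o(1)$, so $\omega\doteq\phi^2\wedge n$ is tame. By \eqref{eq:trunc}, $\bar\mu(\phi^2-\omega)\to0$.

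Pass to a subsequence along which $\Lambda(\ell)\to\kappa\in[0,1]$. The test function $1+t\omega$ gives
\[
\Lambda(\ell)(1+tn)^2\ge2t(a-o(1))-Ct^2\qquad(t>0),
\]
so $\kappa>0$. We claim that
\begin{equation}\label{eq:step1}
\limsup\bar\mu\big(\chi(\kappa-h\omega)\big)\le0\qquad\text{for all tame symmetric $\chi$ with }0\le\chi\le1 .
\end{equation}
Apply \eqref{eq:key} to $\phi$ and $u=1-tR_\alpha\chi$, with $t,\alpha\in(0,1)$ fixed. The functions $uLu$ and $1-u^2$ are symmetric and uniformly bounded, and $\bar\mu(|\theta-1|)\to0$. Hence
\[
\bar\mu\big((1-u^2)(\kappa-h\omega)\big)\le-\bar\mu(uLu)+o(1)\le t^2\cE(\chi)+o(1).
\]
Also $\|1-u^2-2t\chi\|_2\le2t\sqrt{\alpha\cE(\chi)}+t^2$. Dividing by $2t$ and then letting $t,\alpha\downarrow0$ proves \eqref{eq:step1}.

\emph{Step 2: smoothing the densities.} Let $U_t$ be the Markov semigroup of the Dirichlet form $\cA\doteq K^{-1}\sum_k\cE_k$ on $L^2(\pi)$, and let $p_*\doteq\min_kp_k$. For uniform $\sigma$, the temperature of particle $i$ is uniform. So writing \eqref{eq:E} in the variable $y$ gives
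\begin{equation}\label{eq:compare}
\sum_i\int\cA^{(i)}(f)\prod_{j\ne i}p_*(y_j)\pi(dy_j)\ \le\ \cE(f)\ \le\ K^{K-1}\sum_i\int\cA^{(i)}(f)\prod_{j\ne i}\pi(dy_j).
\end{equation}
The entropy inequality $\mu_j(A)\log(1/\mu_k(A))\le M+\log2$, together with $\mu_k(p_k<\zeta)\le\zeta$, yields
\begin{equation}\label{eq:tight}
\pi(p_*<\zeta)\le K(M+1)/\log(1/\zeta),\qquad0<\zeta<1 .
\end{equation}
Let $f$ be tame with $|f|\le1$. Use the bound $\|g-U_tg\|_2^2\le t\cA(g)$ in the $i$th variable whenever $p_*(y_j)\ge\zeta$ for all $j\ne i$. By \eqref{eq:compare},
\[
\|f-U_t^{(i)}f\|_{L^2(\pi^K)}^2\le t\zeta^{1-K}\cE(f)+4K\pi(p_*<\zeta).
\]
Combining the $K$ variables and using \eqref{eq:tight}, we get
\begin{equation}\label{eq:slow}
\lim_{t\downarrow0}\limsup\|f-U_t^{\otimes K}f\|_{L^2(\pi^K)}=0 .
\end{equation}

For $\lambda\in\{1,\ell\}$ and $t\ge0$ let
\[
N_\lambda^t(y)\doteq\frac1n\sum_\sigma\lambda(\sigma)\prod_k(U_tp_k)(y_{\sigma(k)}).
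\]
Then $\bar\mu=N_1^0\pi^K$, $h\bar\mu=N_\ell^0\pi^K$ and $N^t_\lambda=U_t^{\otimes K}N_\lambda^0$. For $0<t'<t$, the symmetry of $U_{t'}$ gives
\[
\big|\pi^K(f(N_\lambda^0-N_\lambda^t))\big|\le K^K\|f-U_{t'}^{\otimes K}f\|_{L^2(\pi^K)}+K^{K-1}\sum_k\|U_{t'}p_k-U_tp_k\|_{L^2(\pi)} .
\]
The spectral measure of $p_k$ for $\cA$ has mass at most $K^2$. Pass to a subsequence along which it converges weakly on $[0,\infty]$ to a measure $\varpi_k$, for each $k$. The function $(e^{-t'\xi}-e^{-t\xi})^2$ is continuous on $[0,\infty]$ and vanishes at $\infty$, so
\[
\lim\|U_{t'}p_k-U_tp_k\|_{L^2(\pi)}^2\le\int_{[0,\infty)}(1-e^{-t\xi})^2\,\varpi_k(d\xi).
\]
The right side tends to zero with $t$, by dominated convergence. Letting $t'\downarrow0$ and using \eqref{eq:slow}, we find a function $\varrho$ with $\varrho(0+)=0$ such that
\begin{equation}\label{eq:step2}
\limsup\big|\pi^K(f(N_\lambda^0-N_\lambda^t))\big|\le\varrho(t)\qquad\text{for all $t>0$ and all tame $f$ with }|f|\le1 .
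\end{equation}
Since $\varrho$ does not depend on $f$, we may let $f$ depend on $t$.

\emph{Step 3: the test function.} By \eqref{eq:tight}, fix $\zeta\in(0,1/2)$ with $\pi(p_*<2\zeta)\le1/4$ along the whole sequence. Let $\hat p\doteq(U_tp_1,\dots,U_tp_K)$. Each component is at least $2\zeta(1-U_t1_{\{p_*<2\zeta\}})$, so Markov's inequality gives $\pi(\hat p\in[\zeta,K]^K)\ge1/2$.

Let $0<\delta\le\zeta/4$, and cover $[\zeta,K]^K$ by $J$ sup-norm balls of radius $\delta$ with centers in that cube. One center $z$ satisfies $\pi(|\hat p-z|_\infty\le\delta)\ge1/(2J)$. Put
\[
\chi(y)\doteq\prod_i\Big(1\wedge\big(2-|\hat p(y_i)-z|_\infty/\delta\big)^+\Big).
\]
This is symmetric. For fixed $t$ it is tame, by \eqref{eq:compare} and $\cA(U_tp_k)\le K^2/t$.

Where $\chi>0$, the ratio of each product in $N_\lambda^t$ to $\prod_kz_k$ lies between $(1-2\delta/\zeta)^K$ and $(1+2\delta/\zeta)^K$. Since $w^*(\ell)=0$, we can fix $\delta$, depending only on $K$, $\zeta$ and $\kappa$, so that $|N_\ell^t|\le\kappa N_1^t/(2n)$ there. Moreover $\pi^K(\chi N_1^t)\ge(\zeta/(4J))^K$. Applying \eqref{eq:step2} to $\chi$ and to $\chi\omega/n$ gives
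\[
\liminf\bar\mu\big(\chi(\kappa-h\omega)\big)\ge\frac\kappa2\Big(\frac\zeta{4J}\Big)^K-(n+1)\varrho(t).
\]
The first term does not depend on $t$. For small $t$ this contradicts \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(b)]
Let $\phi=\phi_s>0$ be as in Lemma \ref{lem:cond}(c), write $\epsilon^*=\epsilon^*(a)$, and put $\kappa\doteq\Lambda(s\ell)/s>0$. Then
\begin{equation}\label{eq:eigen}
-L\phi=s(h-\kappa)\phi,\qquad\bar\mu(h\phi^2)=a .
\end{equation}
We use twice that $\bar\mu(G(f)(-Lf))=\cE(G(f),f)\ge0$ for nondecreasing $G$.

First take $f=\phi$, with $G(u)=-u-n/u$ for $u\le\sqrt n$ and $G(u)=-2\sqrt n$ otherwise. Then $-uG(u)=n+u^2-((u-\sqrt n)^+)^2$. By \eqref{eq:eigen} and \eqref{eq:trunc},
\begin{equation}\label{eq:kappa}
a-(n+1)\kappa\le\bar\mu\big((h-\kappa)((\phi-\sqrt n)^+)^2\big)\le\bar\mu\big((\phi^2-n)^+\big)\le\epsilon^* .
\end{equation}

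Next let $v\doteq\Sym\phi$ and $\lambda\doteq2\kappa$. The values of $h$ lie in an interval of length one and $\Sym h=0$, so $\Sym(h^2)\le1/4$. Symmetrizing \eqref{eq:eigen} and applying the Cauchy--Schwarz inequality gives
\[
-Lv\le\tfrac s2\big(\sqrt{\theta-v^2}-\lambda v\big).
\]
Multiply by $v1_A$, where $A\doteq\{(1+\lambda^2)v^2>1\}$, and integrate. On $\cD$ we have $\theta=v^2$, so $2\lambda v\sqrt{\theta-v^2}\le\theta-v^2+\lambda^2v^21_{\cD^c}$ everywhere. Thus
\[
0\le\bar\mu\big(1_A[\theta-(1+\lambda^2)v^2-\lambda^2v^21_\cD]\big)\le\bar\mu(1_A(\theta-1))-\frac{\lambda^2}{1+\lambda^2}\,\mu(A\cap\cD).
\]
On $\cD\setminus A$ we have $1-\theta\ge\lambda^2/(1+\lambda^2)$. Adding the contributions of $A$ and $\cD\setminus A$,
\begin{equation}\label{eq:diag}
2\epsilon^*=\bar\mu(|\theta-1|)\ge\frac{\lambda^2}{1+\lambda^2}\,\mu(\cD).
\end{equation}

Suppose that $\epsilon^*\le a^2\mu(\cD)/(n+1)^2$. Then $\epsilon^*\le a/9$, and \eqref{eq:kappa} gives $\lambda\ge\lambda_0\doteq16a/(9(n+1))$. Since $\lambda_0^2<1/2$ and $(16/9)^2>3$, \eqref{eq:diag} gives $\epsilon^*\ge\lambda_0^2\mu(\cD)/3>a^2\mu(\cD)/(n+1)^2$, a contradiction. So $\epsilon^*$ exceeds the stated value, and Lemma \ref{lem:cond} completes the proof.
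\end{proof}

\section{Further properties of the diagnostic}\label{sec:further}

\subsection{The exact size of the error}

We return to arbitrary rates. When each $\cE_k$ has a spectral gap, so does $\cE$ (Lemma \ref{lem:gap}). For bounded $f$, $\sqrt T(\eta_T(f)-\mu(f))$ then has a centered Gaussian limit, whose variance we denote by $\mathsf v_f$.

\begin{theorem}\label{thm:size}
Assume Condition \ref{cond}, that each $\cE_k$ has a spectral gap, and that $a^*>0$.

(a) For all small $a>0$ there is a probability measure $\gamma^a$ such that, conditionally on $A_T(a)$, $\eta_T(f)\to\gamma^a(f)$ in probability for all bounded $f$. There is a signed measure $q\ne0$ with
\[
\|\gamma^a-\mu-a^2q\|=O(a^3).
\]
The supremum of the admissible $\epsilon$ in \eqref{eq:main} is therefore $\|q\|a^2+O(a^3)$.

(b) Let $a_T>0$ and $a_T\to0$. For every bounded $f$, conditionally on $A_T(a_T)$,
\[
\sqrt T\big(\eta_T(f)-\gamma^{a_T}(f)\big)\Rightarrow N(0,\mathsf v_f).
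\]
\end{theorem}

In particular, if $T^{1/4}a_T\to c\in[0,\infty)$, the conditional limit of $\sqrt T(\eta_T(f)-\mu(f))$ is $N(c^2q(f),\mathsf v_f)$. For $c=0$ this is the unconditional limit. If $T^{1/4}a_T\to\infty$, then $a_T^{-2}(\eta_T(f)-\mu(f))\to q(f)$ in conditional probability.

\begin{proof}
We use analytic perturbation of a simple isolated eigenvalue \cite[Chapter VII]{Kato}, applied to $L$ and $e^L$. For complex $(s,t)$ near zero, $L+\Pi(s\ell+tf)$ has a simple isolated eigenvalue $\Lambda(s,t)$ near zero. It and its eigenprojection are analytic, and
\begin{equation}\label{eq:mgf}
E\big[e^{T\nu_T(s\ell+tf)}\big]=C_T(s,t)e^{T\Lambda(s,t)}.
\end{equation}
The analytic functions $C_T$ converge uniformly to a limit that equals one at the origin. For real arguments $\Lambda(s,t)=\Lambda(s\ell+tf)$. Also $\mathsf v_f=\partial_t^2\Lambda(0,0)$.

(a) Let $g\doteq\int_0^\infty e^{tL}h\,dt$ and
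\[
\varsigma\doteq m(\ell g)=\sup_{u\in\cH}\{2m(\ell u)-\cE(u)\}>0 .
\]
Then $\phi_s=1+sg+O(s^2)$ in $L^2$, and $\Lambda(s\ell)=\varsigma s^2+O(s^3)$. The equation $a=m(\ell\phi_s^2)=2\varsigma s+O(s^2)$ determines $s$ analytically, and Lemma \ref{lem:cond}(c) gives the convergence. The density $n^{-1}\sum_\sigma\phi_s(x,\sigma)^2$ of $\gamma^a$ is analytic in $a$ with values in $L^1(\mu)$. Its linear term vanishes because $\sum_\sigma g(x,\sigma)=0$. This gives the expansion, and it remains to show that $q\ne0$.

Let $\chi\in\cB$ be a function of $x$ with values in $[0,1]$. Apply \eqref{eq:key} to $\phi_s$ and $u=1-t\chi$, and let $t\downarrow0$. Since $Q_s(\phi_s)=0$ and $m(\chi\ell)=0$,
\begin{align*}
\tfrac12\gamma^a(L\chi)&\ge m\big(\chi(\Lambda(s\ell)-s\ell)\phi_s^2\big)+m(\underline\chi\,\Gamma\phi_s)\\
&=s^2\big[\varsigma\mu(\chi)-2m(\chi\ell g)+m(\underline\chi\,\Gamma g)\big]+O(s^3).
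\end{align*}
Suppose $q=0$. Then the left side is $O(s^3)$, so the bracket is at most zero. Taking $\chi=R_\alpha1_A$ and letting $\alpha\downarrow0$, we obtain
\begin{equation}\label{eq:q0}
\varsigma\,\mu(A)\le m\big(1_A(2\ell g-\Gamma g)\big)\qquad\text{for all symmetric }A\subset\cS^K .
\end{equation}

Let $\varsigma_\circ\doteq\max_v\{2w^*(\ell v)-\cE_\circ(v)\}$, where $v$ ranges over the $H$-invariant functions on $\Sigma_K$. The maximum exists because $\cE_\circ$ is positive definite modulo constants. Either the maximizer is constant and $\varsigma_\circ=0$, or \eqref{eq:strict} applies to it. In both cases $\varsigma_\circ<\varsigma$. Put
\[
g_*(x)\doteq\max_{\sigma,\tau}|g(x^\tau,\sigma)|,\qquad A\doteq\{\Delta\le\delta,\ g_*\le\delta^{-1/4}\}.
\]
By \eqref{eq:frozen}, the right side of \eqref{eq:q0} is at most $(\varsigma_\circ+C\sqrt\delta)\mu(A)$. Hence $\mu(A)=0$ for small $\delta$.

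On the other hand, $\|e^{tL}h\|_j^j\le\|e^{tL}h\|_2^2$ decays exponentially for each $j\ge2$, so $g\in L^j(m)$. Permutations change the density $p$ by a factor at most $e^\delta$ on $\{\Delta\le\delta\}$, and so
\[
\mu(\Delta\le\delta,\ g_*>\delta^{-1/4})\le n^2e^\delta\,m(|g|>\delta^{-1/4})=O(\delta^{j/4}).
\]
With $j>4K^2$, Lemma \ref{lem:ball} shows that $\mu(A)>0$ for small $\delta$. This contradiction proves $q\ne0$.

(b) For real $t$, the principal eigenfunction of $L+t\Pi f$ is invariant under relabeling, so $\partial_s\Lambda(0,t)=0$. Since $\partial_s^2\Lambda(0,0)=2\varsigma$, the equation $\partial_s\Lambda(s,t)=a$ has an analytic solution
\begin{equation}\label{eq:saddle}
s(a,t)=\frac a{2\varsigma}\big(1+O(|a|+|t|)\big).
\end{equation}
Let $\Psi(a,t)\doteq\Lambda(s(a,t),t)-a\,s(a,t)$. Then $\partial_t\Psi(a,0)=\gamma^a(f)$ and $\Psi(0,t)=\Lambda(0,t)$.

Fix $\vartheta\in\mathbb R$, and put $a=a_T$, $t=\vartheta/\sqrt T$ and $s=s(a,t)>0$. Let $\tilde P$ have density proportional to $e^{T\nu_T(s\ell+tf)}$, and let $\xi\doteq\sqrt T(\rho_T(\ell)-a)$. By \eqref{eq:mgf}, Taylor's formula and the Cauchy estimates for $C_T$,
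\[
\tilde E[e^{iu\xi}]=\exp\big\{-\tfrac12d_T^2u^2+O\big((|u|+|u|^3)/\sqrt T\big)\big\},\qquad|u|\le c\sqrt T,
\]
where $d_T^2\doteq\partial_s^2\Lambda(s,t)\to2\varsigma$ and $c>0$ is small. Esseen's inequality \cite[XVI.3]{Fel} bounds the Kolmogorov distance from the law of $\xi$ to $N(0,d_T^2)$ by a constant times
\[
\int_{|u|\le c\sqrt T}\big|\tilde E[e^{iu\xi}]-e^{-d_T^2u^2/2}\big|\frac{du}{|u|}+\frac1{\sqrt T}=O(T^{-1/2}).
\]
The function $\xi\mapsto e^{-s\sqrt T\xi}1_{\{\xi>0\}}$ has total variation $2$. Undoing the change of measure therefore gives
\[
E\big[e^{Tt\eta_T(f)};A_T(a)\big]=C_T(s,t)e^{T\Psi(a,t)}\big[\Upsilon(sd_T\sqrt T)+O(T^{-1/2})\big],
\]
where $\Upsilon(z)\doteq(2\pi)^{-1/2}\int_0^\infty e^{-z\xi-\xi^2/2}d\xi$.

Since $(1+z)\Upsilon(z)$ is bounded away from zero on $[0,\infty)$ and $s\to0$, the error term is negligible. Since $\Upsilon(z)$ decreases and $z\Upsilon(z)$ increases, $\Upsilon(z')/\Upsilon(z)\to1$ whenever $z'/z\to1$. Dividing by the same formula with $\vartheta=0$ and using \eqref{eq:saddle}, we obtain
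\begin{align*}
E\big[e^{\vartheta\sqrt T\eta_T(f)}\,\big|\,A_T(a)\big]&=(1+o(1))e^{T[\Psi(a,t)-\Psi(a,0)]}\\
&=\exp\big\{\vartheta\sqrt T\gamma^a(f)+\tfrac12\vartheta^2\mathsf v_f+o(1)\big\}.
\end{align*}
Convergence of the moment generating functions proves (b).
\end{proof}

\subsection{The low temperature marginal}

One is often interested only in $\mu_1$, and might hope that a defect in $\rho_T$ forces an error in that marginal. This is false, even for the Metropolis dynamics considered in \cite{DDN}.

\begin{proposition}\label{prop:marginal}
Consider INS with $K=2$, $\cS=\{-1,0,1\}$, $V(x)=|x|$, and jump rates $e^{-\beta_k(V(x')-V(x))^+}$ from $x$ to each neighbor $x'$. For every $a\in(0,1/2)$ there are $\beta_1>\beta_2>0$ such that, conditionally on $\|\rho_T-w^*\|>a$, the first marginal of $\eta_T$ converges to $\mu_1$ in probability.
\end{proposition}

We first consider INS with $K=2$ on $\{0,1\}$, with $\ell=\pm1/2$. Let $z_k\doteq\mu_k(1)/\mu_k(0)$ and suppose $z_1<z_2$. Up to the sign of $\ell$,
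\[
h(0,1)=-h(1,0)=a^*=\frac{z_2-z_1}{2(z_1+z_2)},
\]
and $h=0$ on $\cD$. Write $\phi_s(0,1)=v+u$ and $\phi_s(1,0)=v-u$, and let $c_i$ be the total jump rate out of $(i,i)$. With $\Lambda=\Lambda(s\ell)>0$, the eigenvalue equation at $(i,i)$ gives $\phi_s(i,i)=c_iv/(c_i+\Lambda)$. So the density $\theta=d\gamma^a/d\mu$ satisfies
\begin{equation}\label{eq:twostate}
\theta_{ii}=\Big(\frac{c_iv}{c_i+\Lambda}\Big)^2<v^2+u^2=\theta_{01}=\theta_{10}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:marginal}]
The generator and $h$ are invariant under a sign change of either coordinate. So $\phi_s$ depends only on $(|y_1|,|y_2|)$, and \eqref{eq:twostate} applies with $z_k=2e^{-\beta_k}\in(0,2)$, $c_0=z_1+z_2$ and $c_1=2$.

The first marginal of $\gamma^a$ has density $\theta_{01}-\mu_2(|x|=i)(\theta_{01}-\theta_{ii})$ with respect to $\mu_1$ on $\{|x|=i\}$. It therefore equals $\mu_1$ exactly when
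\[
\theta_{01}-\theta_{00}=z_2(\theta_{01}-\theta_{11}).
\]
Fix $z_1<1$ so small that $a^*>a$ for all $z_2\ge1$. At $z_2=1$ we have $c_0<c_1$, so the left side is the larger. At $z_2=2-z_1$ we have $c_0=c_1$ and $z_2>1$, so the right side is the larger. Both sides are continuous in $z_2$, because $m(\ell\phi_s^2)$ is jointly continuous and strictly increasing in $s$. Hence they agree for some $z_2$.

By relabeling, $\ell$ and $-\ell$ give the same $\gamma^a$, and Lemma \ref{lem:cond}(c) completes the proof.
\end{proof}

\subsection{Sharpness of the uniform bounds}

On $\{0,1\}$ take $z_1=1/z_2=z$, and let the $k$th process jump to $x$ at rate $\mu_k(x)$. Then $c_0=c_1=1$. Fix $a\in(0,1/2)$ and let $z\to0$, so that $d\doteq\mu(\cD)\to0$ and $a^*\to1/2$. The constraints on $\phi_s$ read
\[
d\,\theta_{00}+(1-d)(v^2+u^2)=1,\qquad 2(1-d)a^*uv=a .
\]
As $\theta_{00}<1$, they give $v^2+u^2\to1$ and $uv\to a$. Since $|u|<v$, it follows that $v^2-u^2\to\sqrt{1-4a^2}$.

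By reversibility, the rate out of each off-diagonal state is $d/(1-d)$. Dividing the eigenvalue equations at these two states by $\phi_s$ and averaging gives
\[
\Lambda\le\frac d{1-d}\,\frac{v^2}{v^2-u^2}\to0 .
\]
Since $\epsilon^*(a)=d(1-\theta_{00})$, we conclude that
\[
\frac{\epsilon^*(a)}{\mu(\cD)}\to\frac{1-\sqrt{1-4a^2}}2\le2a^2 .
\]
Thus for $K=2$ and every $a\in(0,1/2)$, the constant $1/9$ in Theorem \ref{thm:uniform}(b) cannot be replaced by a number greater than $2$. The example also shows that the dependence on $M$ in part (a) cannot be removed.

Finally, Theorem \ref{thm:uniform} fails for PT. On a finite space, keep all swap rates finite and fixed, and multiply every $\cE_k$ by a factor $R\to\infty$. Test functions depending only on $\sigma$ show that $I(a)$ stays bounded. By the Poincar\'e inequality for $\cE^0$, each $\phi\in\Phi_{a,1}$ is within $O(R^{-1/2})$ in $L^2$ of a function of $\sigma$, and so $\epsilon^*(a)\to0$. For PT, then, unequal occupancy caused by slow swapping may be accompanied by an arbitrarily small sampling error, although by Theorem \ref{thm:main} that error is never zero.

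\appendix
\section{Ancillary results}

\begin{lemma}\label{lem:ball}
There is $c>0$ such that $\mu(\Delta\le\delta)\ge c\,\delta^{K^2}$ for all $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Choose $\zeta>0$ with $\pi(\min_kp_k\ge\zeta)\ge1/2$. Partition $[\log\zeta,\log K]^K$ into $O(\delta^{-K})$ cubes of side at most $\delta/K$. The preimage $B\subset\cS$ of one of them under $(\log p_k)_k$ has $\pi(B)\ge c'\delta^K$, with $c'>0$ independent of $\delta$. On $B^K$ we have $\Delta\le\delta$, and $\mu(B^K)\ge(\zeta\pi(B))^K$.
\end{proof}

\begin{lemma}\label{lem:gap}
If each $\cE_k$ has a spectral gap, then so does $\cE$.
\end{lemma}

\begin{proof}
Write $f\in\cH$ as $v+f_0$, where $v(\sigma)\doteq\mu(f(\cdot,\sigma))$. The Poincar\'e inequality tensorizes, so $m(f_0^2)\le C\cE(f)$. For each $\tau\in\cT$ we have $m(b_\tau(f^\tau-f)^2)\le C\cE(f)$, the left side being zero if $r_\tau=\infty$. The measure $b_\tau m$ is invariant under the swap $\tau$, so $m(b_\tau(f_0^\tau-f_0)^2)\le4m(f_0^2)$. Together these give
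\[
\mu(b_\tau)\,w^*\big((v^\tau-v)^2\big)\le C'\cE(f).
\]
Since $\mu(b_\tau)>0$ and $\cT$ generates $\Sigma_K$, the variance of $v$ is at most a constant times $\cE(f)$. The same therefore holds for the variance of $f$.
\end{proof}

\end{document}
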